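# Short proofs of the McKinnon–Roth theorems on Liouville approximation and cubic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** McKinnon and Roth proved a Liouville theorem for arbitrary projective varieties. They used it to compute the approximation constants of all nef divisors on a split cubic surface. We give short proofs of both results. The first follows by comparing two coordinate vectors. The second, originally proved with three tables of 99 cone generators each, follows from one explicit effective divisor. The same argument covers points on the 27 lines.

## 1. Introduction

### Notation

Let $k$ be a number field. Its absolute values are normalized to satisfy the product formula, and heights $H_L$ are multiplicative and relative to $k$. Fix a place $v$ and extend $|\cdot|_v$ to $\bar k$. For a vector $\xi$, write $|\xi|_w=\max_i|\xi_i|_w$. Constants implied by $\ll$, $\gg$ and $\asymp$ do not depend on the variable point.

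Let $X\subset\mathbb P^n$ be a projective variety over $k$, and let $x\in X(\bar k)$. Up to bounded factors, the $v$-adic distance is
$$\operatorname{dist}(x,y)=\frac{|x\wedge y|_v}{|x|_v\,|y|_v}.$$
If $z_1,\dots,z_n$ are affine coordinates centred at $x$, the entries of $x\wedge y$ span the same linear forms as the $z_i(y)$. Hence
$$\operatorname{dist}(x,y)\asymp\max_i|z_i(y)|_v\qquad\text{for $y$ near $x$.}\tag{1}$$

Write $x_i\to x$ for a sequence of distinct points of $X(k)\setminus\{x\}$ converging to $x$. For a line bundle $L$ on $X$, put
$$\alpha(\{x_i\},L)=\inf\{\tau\in\mathbb R:\ H_L(x_i)\operatorname{dist}(x,x_i)^\tau\text{ is bounded}\}.$$
The *approximation constant* $\alpha_x(L)$ is the infimum of these numbers over all such sequences, with $\inf\emptyset=\infty$. Passing to a subsequence cannot increase $\alpha(\{x_i\},L)$, and
$$H_L(x_i)\operatorname{dist}(x,x_i)^\sigma\gg1\ \text{ for infinitely many } i\quad\Longrightarrow\quad\alpha(\{x_i\},L)\ge\sigma.\tag{2}$$

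For nef $L$, the *Seshadri constant* $\epsilon_x(L)$ is the infimum of $L\cdot C/\operatorname{mult}_xC$ over integral curves $C\subset X_{\bar k}$ through $x$.

### The theorems

**Theorem A.** *Let $L$ be a line bundle on $X$. Let $x\in X(\bar k)$ have field of definition $K$, and put $d=[K:k]$. Let $\pi:\widetilde X\to X_K$ be the blow-up at $x$, with exceptional divisor $E$. For rational $\gamma>0$, let $B\subset X$ be the image of the asymptotic (that is, stable) base locus of $\pi^*L-\gamma E$. Then*
$$H_L(y)\operatorname{dist}(x,y)^{\gamma/d}\gg1\qquad\text{for } y\in X(k)\setminus B,\ y\ne x.\tag{3}$$
*Consequently:*

*(a) If $x_i\to x$ and infinitely many $x_i$ lie outside $B$, then $\alpha(\{x_i\},L)\ge\gamma/d$.*

*(b) If $\alpha_x(L)<\gamma/d$, then $x\in B$ and $\alpha_x(L)=\alpha_x(L|_B)$.*

*(c) If $x\in B$ and $\alpha_x(L|_B)\ge\gamma/d$, then $\alpha_x(L)\ge\gamma/d$.*

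For the second theorem, let $X\subset\mathbb P^3$ be a smooth cubic surface whose 27 lines are defined over $k$, and let $x\in X(k)$. We use the following notation.

- $h=-K_X$ is the hyperplane class.
- $T$ is the section of $X$ by its tangent plane at $x$. It is geometrically integral exactly when $x$ lies on no line.
- $\mathcal S$ is the finite set of lines and smooth conics on $X$ through $x$.

Call $x$ *special* if $T$ is geometrically integral and has at $x$ either a cusp, or a node whose tangents are defined over $k_v$ but not over $k$.

**Theorem B.** *Let $D$ be a nef divisor on $X$, and put $\mu=\min_{C\in\mathcal S}D\cdot C$. Then*
$$\epsilon_x(D)=\min\Big(\mu,\frac{D\cdot h}{2}\Big),\qquad
\alpha_x(D)=\begin{cases}\epsilon_x(D)&\text{if $x$ is special,}\\ \mu&\text{otherwise.}\end{cases}$$
*The value $\alpha_x(D)$ is attained by a sequence on $T$ or on a curve of $\mathcal S$.*

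The last assertion gives McKinnon's conjecture on curves of best approximation [M1, Conjecture 2.7] at every rational point of $X$.

If $x$ lies on no line, then $\mu$ is the minimum of $D\cdot(h-\ell)$ over the 27 lines $\ell$. For $D=h$, both constants equal $1$ on the lines. Off the lines, $\epsilon_x(h)=3/2$, while $\alpha_x(h)$ is $3/2$ at special points and $2$ at the others.

### Previous work

These theorems are due to McKinnon and Roth [MR2], whose arXiv numbering we follow. Theorem A is their Theorem 3.3, stated there for ample $L$. Theorem B contains their Theorem 4.5, the case $D=h$. It also contains their Theorems 4.6 and 4.7, which treat any nef $D$ at points on no line.

Their proof of Theorem A computes the height of $E$ as a product of local factors. It then applies the lower bound for heights outside a base locus on $\widetilde X$, and a change-of-field formula for $\alpha$. Ballaÿ [Bal] gave two effective versions, one by that route and one through an effective case of the Faltings–Wüstholz theorem.

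Their proof of the cubic surface formulas divides the nef cone into 28 subcones and reduces to two by monodromy. It tabulates 99 generators for each of these and for the nef cone, and checks the Seshadri formula generator by generator. Concavity and a second subdivision then give $\alpha_x$. The values on curves are taken from a theorem of [MR1] whose proof uses Roth's theorem.

Later, McKinnon [M2] treated the hyperplane class on smooth cubic hypersurfaces containing a rational line. Lehmann, McKinnon and Satriano [LMS] proved the conjecture for all split surfaces, assuming Vojta's conjecture. I know of no other proof of the formula for $\alpha_x(D)$ for all nef $D$.

### What is new

The main new step is Lemma 2. It writes down a divisor $\Delta\sim D$, made of lines, conics and $T$, with multiplicity at least $\mu$ at $x$. Any curve or sequence that gives a constant smaller than $\mu$ must essentially lie on $\Delta$, and both formulas follow. No cone generators, tables, monodromy or concavity are needed, and points on lines need no separate treatment.

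For Theorem A we estimate a section directly on $X$ (Lemma 1). This removes all heights on the blow-up, the base-locus bound for heights, and the change-of-field formula for $\alpha$. The same lemma supplies every Diophantine lower bound in Theorem B, so Roth's theorem is not used.

The underlying ideas have precedents. Applying the product formula to a section is Liouville's method; compare [G, Theorem 3.1] and [Bal]. For $D=h$, our divisor is the curve $T$ used in [MR2]. Bounding Seshadri constants with a very singular divisor is standard; see [Bau]. Our choice of plane model is classical Cremona reduction. Related decompositions of divisor classes appear in [H, §V.4] and [BFG, Lemma 1.1].

No result of [MR1] or [MR2] is used below. We use the basic properties of Weil heights [HS, Part B] and the textbook facts stated where they are needed.

## 2. The Liouville theorem

Keep the notation of Theorem A, and let $\mathfrak m_x$ be the ideal sheaf of $x$ in $X_K$.

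**Lemma 1.** *Let $r\ge0$ be an integer and $s\in H^0(X_K,L\otimes\mathfrak m_x^r)$. Then*
$$H_L(y)^d\operatorname{dist}(x,y)^r\gg1\qquad\text{for all } y\in X(k)\text{ with }s(y)\ne0.$$

*Proof.* Write $L=A-A'$ with $A$ and $A'$ very ample. Let $(f_i)$ and $(g_j)$ be bases of their sections over $k$, with $f_0(x)\ne0$. Trivialize the fibre of $A$ at $y$, and form the vectors
$$\xi=\big(f_i(y)\big)_i,\qquad\eta=\big((sg_j)(y)\big)_j.$$
Since $s(y)\ne0$, these are homogeneous coordinates of $y$ in the embeddings given by $A$ and $A'$. Computing $H_L=H_A/H_{A'}$ over $K$ gives
$$H_L(y)^{-d}=\prod_{w\text{ place of }K}\frac{|\eta|_w}{|\xi|_w}.$$

Each $sg_j$ is a section of $A$, hence a fixed $K$-linear combination of the $f_i$. So the factor at $w$ is at most a constant $c_w$, with $c_w=1$ for almost all $w$.

The functions $sg_j/f_0$ lie in $\mathfrak m_x^r$. By (1),
$$|\eta|_v/|\xi|_v\le\max_j|(sg_j/f_0)(y)|_v\ll\operatorname{dist}(x,y)^r$$
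for $y$ near $x$. The resulting bound on $|\eta|_v/|\xi|_v$ also holds away from $x$, because this ratio is bounded. At the place $w$ induced by our extension of $v$, the factor is this bounded ratio raised to the power $[K_w:k_v]\ge1$. Therefore the whole product is $\ll\operatorname{dist}(x,y)^r$. ∎

**Proof of Theorem A.** For all large $r$ we have $\pi_*\mathcal O(-rE)=\mathfrak m_x^r$, even if $x$ is singular. This is Serre's theorem on graded modules applied to $\bigoplus_r\mathfrak m_x^r$; see [L, Lemma 5.4.24]. Hence, for sufficiently divisible $m$,
$$H^0\big(\widetilde X,\,m(\pi^*L-\gamma E)\big)=H^0\big(X_K,\,L^{\otimes m}\otimes\mathfrak m_x^{m\gamma}\big),$$
and these sections cut out the stable base locus. Fix a basis of this space. At each $y\in X(k)\setminus B$ with $y\ne x$, some basis element is nonzero. Lemma 1, applied to these finitely many sections, gives
$$H_L(y)^{md}\operatorname{dist}(x,y)^{m\gamma}\gg1.$$
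This is (3), and (a) follows from (2).

By (a), a sequence with constant less than $\gamma/d$ eventually lies in $B$. If $\alpha_x(L)<\gamma/d$, such sequences exist and compute the infimum $\alpha_x(L)$. Their limit $x$ lies in the closed set $B$. This proves (b), and (c) follows from (b). ∎

If $L$ is ample and $0<\gamma<\epsilon_x(L)$, then $\pi^*L-\gamma E$ is ample and $B$ is empty. So we also recover the inequality $\alpha_x(L)\ge\epsilon_x(L)/d$ of [MR2, Corollary 3.4].

## 3. One divisor on the cubic surface

From now on we use the notation of Theorem B. We recall some classical geometry [H, §V.4].

**Plane models.** Over $\bar k$, the surface $X$ is a blow-up of $\mathbb P^2$ at six points in general position. Call such a presentation a *plane model*. The Picard group has an orthogonal basis consisting of the pull-back $\Lambda$ of a line and the exceptional lines $E_1,\dots,E_6$, with
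$$\Lambda^2=1,\qquad E_i^2=-1,\qquad h=3\Lambda-\textstyle\sum_iE_i.$$
The quadratic transformation centred at the first three points gives another plane model. In it, the pull-back of a line is $2\Lambda-E_1-E_2-E_3$.

**Conics.** A conic on $X$ is residual to a line $\ell$ in a plane section. The pencil $|h-\ell|$ is defined over $k$ and has no base points. Its unique member through $x$ is therefore defined over $k$. So $\mathcal S$ is finite and nonempty, and all its curves are defined over $k$.

**The tangent section.** The plane cubic $T$ is defined over $k$ and singular at $x$. Either it is geometrically integral, with a node or cusp at $x$ as its only singularity, or its components are lines and smooth conics.

**Lemma 2.** *There is an effective divisor $\Delta\sim D$, defined over $k$, with $\operatorname{mult}_x\Delta\ge\mu$, such that each geometric component through $x$ belongs to $\mathcal S$ or equals $T$.*

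*Proof.* Choose a plane model that minimizes the nonnegative integer $a=D\cdot\Lambda$. Number the exceptional lines so that
$$D\sim a\Lambda-\sum_i b_iE_i,\qquad b_1\ge\dots\ge b_6\ge0.$$
Here $b_i=D\cdot E_i$ is nonnegative because $D$ is nef. Minimality and the quadratic transformation give $2a-b_1-b_2-b_3\ge a$. Thus
$$c:=a-b_1-b_2-b_3\ge0.$$

Let $F_i$ be the member through $x$ of the pencil of conics $|\Lambda-E_i|$. It may be reducible. Put
$$\boxed{\ \Delta=b_3T+(b_1-b_3)F_1+(b_2-b_3)F_2+c\,(F_1+E_1)+\sum_{i=4}^6(b_3-b_i)E_i.\ }$$
All coefficients are nonnegative, all the curves are defined over $k$, and the components through $x$ are of the required kind.

Substituting $T\sim3\Lambda-\sum E_i$ and $F_i\sim\Lambda-E_i$ gives $\Delta\sim a\Lambda-\sum b_iE_i\sim D$. This equivalence holds over $k$, since $\operatorname{Pic}X$ injects into $\operatorname{Pic}X_{\bar k}$. Finally,
$$\operatorname{mult}_x\Delta\ \ge\ 2b_3+(b_1-b_3)+(b_2-b_3)+c\ =\ a-b_3\ =\ D\cdot F_3\ \ge\ \mu.$$
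The last inequality holds because $D$ is nef and $F_3$ has a component in $\mathcal S$. ∎

## 4. Approximation on its components

We need Dirichlet's theorem in the following classical form. A proof is included in the appendix.

> **Dirichlet's theorem.** If $\theta\in\mathbb P^1(k_v)$ has degree $\delta\le2$ over $k$, there is a sequence $t_i\to\theta$ in $\mathbb P^1(k)$ with $H(t_i)^\delta\operatorname{dist}(\theta,t_i)\ll1$.

**Lemma 3.** *For $C\in\mathcal S$ we have $\alpha_x(D|_C)=D\cdot C$. If $T$ is geometrically integral, then $\alpha_x(D|_T)$ equals $D\cdot h/2$ when $x$ is special, and equals $D\cdot h$ or $\infty$ otherwise. Each finite value is attained by a sequence.*

*Proof.* Let $C$ be one of these curves, and put $n=D\cdot C\ge0$. Its normalization is a map $\nu:\mathbb P^1_k\to C$ that is an isomorphism over $C\setminus\{x\}$. For a conic or for $T$, it is the inverse of projection from $x$. Let $\theta\in\nu^{-1}(x)$. Functoriality of heights and (1) give
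$$H_D(\nu(t))\asymp H(t)^n,\qquad\operatorname{dist}(x,\nu(t))\asymp\operatorname{dist}(\theta,t)^e\quad\text{for $t$ near $\theta$},$$
where $e=2$ at a cusp and $e=1$ otherwise.

Since $\mathbb P^1(k_v)$ is compact, any sequence on $C$ tending to $x$ has a subsequence whose parameters tend to some $\theta\in\nu^{-1}(x)\cap\mathbb P^1(k_v)$. If there is no such $\theta$, then $\alpha_x(D|_C)=\infty$. This happens exactly at a node whose tangents are not defined over $k_v$.

Otherwise, let $\delta$ be the degree of $\theta$ over $k$. The pair $(e,\delta)$ is

- $(1,1)$ at a smooth point, or at a node with tangents defined over $k$;
- $(2,1)$ at a cusp;
- $(1,2)$ at a node with tangents defined over $k_v$ but not over $k$.

Lemma 1, applied to a linear form vanishing at $\theta$, gives $H(t)^\delta\operatorname{dist}(\theta,t)\gg1$ for rational $t\ne\theta$. Dirichlet's theorem gives the reverse inequality along a sequence. Hence $\alpha_x(D|_C)=n/(e\delta)$, and this value is attained. ∎

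## 5. Proof of Theorem B

Let $\Delta$ be the divisor of Lemma 2.

**The Seshadri constant.** The curves of $\mathcal S$ give $\epsilon_x(D)\le\mu$. Summing $D\cdot C\ge\epsilon_x(D)\operatorname{mult}_xC$ over the components of $T$ gives $D\cdot h\ge2\epsilon_x(D)$.

Conversely, let $C$ be an integral curve through $x$. If $C$ is not a component of $\Delta$, then
$$D\cdot C=\Delta\cdot C\ge\operatorname{mult}_x\Delta\cdot\operatorname{mult}_xC\ge\mu\operatorname{mult}_xC.$$
If $C$ is a component, then either $C\in\mathcal S$ and $D\cdot C/\operatorname{mult}_xC\ge\mu$, or $C=T$ and this ratio is $D\cdot h/2$. Thus $\epsilon_x(D)=\min(\mu,D\cdot h/2)$.

**The approximation constant.** Let $\beta$ be the claimed value: $\min(\mu,D\cdot h/2)$ if $x$ is special, and $\mu$ otherwise. We have $\mu\le D\cdot h$, because every curve of $\mathcal S$ is a component of a plane section. By Lemma 3, $\beta$ is therefore the least value of $\alpha_x(D|_C)$ among the curves of that lemma, and a sequence on one of them attains it.

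Now take any sequence $x_i\to x$. Suppose infinitely many terms lie outside $\Delta$. Apply Lemma 1 to the section defining $\Delta$, with $d=1$ and $r=\mu$. By (2),
$$\alpha(\{x_i\},D)\ge\mu\ge\beta.$$
Otherwise, a subsequence lies on a single component $C$ of $\Delta$, which must pass through $x$. Then $C$ is one of the curves of Lemma 3, so
$$\alpha(\{x_i\},D)\ge\alpha_x(D|_C)\ge\beta.$$
Hence $\alpha_x(D)=\beta$. ∎

## Appendix. Proof of Dirichlet's theorem

This is the usual pigeonhole argument. First let $\theta$ be any element of $k_v\setminus k$. There is a constant $c$ such that, for every $N\ge1$, some nonzero $(p,q)\in k^2$ satisfies
$$|p|_w,\ |q|_w\le1\quad(w\ne v),\qquad|q|_v\le N,\qquad|q\theta-p|_v\le c/N.$$
Indeed, divide the right-hand sides by $4$ at the archimedean places. The resulting subset of the adelic plane $\mathbb A_k^2$ has Haar measure $\gg c$, uniformly in $N$. For large $c$ it cannot inject into the compact group $\mathbb A_k^2/k^2$. Take the difference of two distinct points with the same image.

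For $N>c$, the product formula forces $q\ne0$, and then $|q|_v\ge1$. Hence $|p|_v\ll|q|_v$, and $t=p/q$ satisfies
$$H(t)\ll|q|_v\le N,\qquad|t-\theta|_v\le\frac{c}{N|q|_v}.$$
So $t\to\theta$ as $N\to\infty$, and $H(t)^2|t-\theta|_v\ll1$. Since $\theta\notin k$, infinitely many distinct $t$ occur. This proves the case $\delta=2$.

Only finitely many elements of $k$ have bounded height, so the numbers $|q|_v$ just constructed are unbounded. Along a subsequence, $1/q\to0$, and
$$H(1/q)\,|1/q|_v=1.$$
This proves the case $\delta=1$ at the point $0$. Any other rational point can be moved to $0$ by an element of $\mathrm{PGL}_2(k)$. ∎
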